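\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Symmetric operator spaces with the Daugavet property]{A short proof of the classification of symmetric operator spaces with the Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show by an elementary argument that a real or complex symmetric operator space over a semi-finite atomless von Neumann algebra $(\cM,\tau)$ can have the Daugavet property only if its fundamental function is linear or constant. For a finite trace, the space is therefore $L_1(\cM,\tau)$ or $\cM$, or the self-adjoint part of one of them, with a proportional norm. This single argument recovers the classification theorems of Huang, Nessipbayev, Sukochev and Xu, removes their additional assumptions on the norm, and makes the conclusion isometric in the complex case.
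\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real or complex Banach space with identity operator $I$. One says that $X$ has the \emph{Daugavet property} when
\begin{equation}\label{DE}
\norm{I+T}=1+\norm{T}
\end{equation}
for all bounded operators $T$ of rank one on $X$. Daugavet \cite{D63} discovered this identity in $C[0,1]$, and Lozanovski\u{\i} \cite{Lo66} in $L_1(0,1)$. Oikhberg \cite{O02} extended it to atomless von Neumann algebras and their preduals.

Among symmetric function spaces, examples are expected to be rare. The precise prediction is the following; see \cite[Section 4.4]{KMZW25} and \cite[Conjecture 1.1]{HNSX}.

\begin{conjecture}\label{conj}
Over either scalar field, a symmetric function space on $(0,1)$ which has the Daugavet property is lattice isometric to $L_1(0,1)$ or to $L_\infty(0,1)$.
\end{conjecture}

For real scalars, Acosta, Kami\'nska and Masty\l o \cite{AKM12} identified the space up to an equivalent norm, under assumptions on the space or on its K\"othe dual. Kadets, Mart\'in, Mer\'i and Werner \cite[Corollary 4.9]{KMMW13} then settled the separable real case, and real spaces with a Fatou norm were treated in \cite[Theorem 3.6]{AKM15}. On an infinite measure space, \cite[Theorem 4.4]{AKM15} covers uniformly monotone real spaces. The complex isometric problem was left open; see \cite[Remark 4.11]{KMMW13} and \cite[Section 1]{HNSX}.

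Let $\cM$ be an atomless von Neumann algebra with a faithful normal semi-finite trace $\tau$. A symmetric function space $E$ on $(0,\tau(\one))$ determines a complex Banach space $E(\cM,\tau)$ of measurable operators, whose self-adjoint part $E(\cM,\tau)_h$ is a real Banach space. Huang, Nessipbayev, Sukochev and Xu \cite{HNSX} recently took up the corresponding problem for these spaces.

\begin{question}\label{Q}
Does the Daugavet property force a symmetric operator space over $(\cM,\tau)$ to be essentially $L_1(\cM,\tau)$ or $\cM$?
\end{question}

They answered it under various additional hypotheses. Our purpose is to give one short proof of their classification theorems, in which these hypotheses play no role.

\subsection*{The complex case}

Suppose that $E(\cM,\tau)$ has the Daugavet property. According to \cite[Theorem 1.2]{HNSX}, the inclusion $L_1\subseteq E$ holds if $(\cM,\tau)$ is $\sigma$-finite and $E$ is a KB-space. Without $\sigma$-finiteness, it holds if $E$ is uniformly monotone, or is a KB-space with $E\cap L_\infty\ne L_1\cap L_\infty$. For a finite trace, the same theorem identifies $E$ up to an equivalent norm: $E=L_1$ if $E$ is a KB-space, and $E=L_\infty$ if $E$ has a Fatou norm and its K\"othe dual $E^\times$ is strictly monotone or order continuous.

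All of this is contained in the next theorem (see Corollary \ref{cor}). We write $L_\infty^0$ for the closure in $L_\infty$ of the simple functions with support of finite measure. On a finite interval, $L_\infty^0=L_\infty$.

\begin{theorem}\label{complex}
Let $(\cM,\tau)$ be a semi-finite atomless von Neumann algebra, and let $E\neq\{0\}$ be a symmetric function space on $(0,\tau(\one))$. If $E(\cM,\tau)$ has the Daugavet property, then one of the following holds for some $\lambda>0$.
\begin{enumerate}[\rm(i)]
\item $E=L_1$, and $\norm{f}_E=\lambda\norm{f}_1$ for all $f\in E$.
\item $E$ equals $L_\infty^0$ or $L_\infty$, and $\norm{f}_E=\lambda\norm{f}_\infty$ for all $f\in L_\infty^0$. If $\tau(\one)<\infty$, or if $E$ has a Fatou norm, then this equality holds for all $f\in E$.
\end{enumerate}
\end{theorem}

The proof of \cite[Theorem 1.2]{HNSX} goes through two inheritance theorems for the Daugavet property, a disjointification of asymptotically isometric copies of $\ell_1$, embeddings of $L_1$ into Banach lattices, weak compact generation and the Radon--Nikod\'ym property. We need none of these, and we use no duality theory.

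\subsection*{The real case}

By a separate method, based on submajorization, the space $E(\cM,\tau)_h$ is identified isometrically in \cite[Theorem 1.3]{HNSX} for a finite trace and a Fatou norm, and in \cite[Theorem 6.2]{HNSX} for an infinite trace and a uniformly monotone norm. Our proof does not distinguish between the scalar fields.

\begin{theorem}\label{real}
The conclusion of Theorem \ref{complex} also holds if the real space $E(\cM,\tau)_h$, instead of $E(\cM,\tau)$, is assumed to have the Daugavet property.
\end{theorem}

These two theorems answer Question \ref{Q}. For $\cM=L_\infty(0,1)$ they prove Conjecture \ref{conj}.

We test \eqref{DE} only on averaging over a projection $p$ of finite trace, and read off the result from the fundamental function. This strategy comes from \cite[Theorem 4.8]{KMMW13}; it was adapted to infinite measures in \cite[Theorem 4.1]{AKM15} and to operators in \cite[Sections 5 and 6]{HNSX}. After normalization, the test produces operators $y_n$ in the unit ball with $\tau(py_n)\to1$ and $\norm{p-y_n}\to2$. The earlier proofs now split $y_n$ according to its sign, which confines them to real scalars.

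The new step is to replace this splitting by a dichotomy for the singular values of $y_n$ (Lemma \ref{dichotomy}). If they become flat, then $py_n\to p$ in $L_1$, and the fundamental function has to be constant. If they do not, then the norm agrees with the $L_1$-norm on almost constant functions, and the fundamental function has to be linear. Both conclusions come from expanding the same square in $L_2(\cM,\tau)$.

Section \ref{s2} collects standard facts, Section \ref{s3} contains the argument just described, and Section \ref{s4} deduces the theorems. The result of \cite[Section 7]{HNSX} on the operator Daugavet property of preduals is independent of the classification and is not considered here.

\section{Preliminaries}\label{s2}

Our references for background are \cite{DPS,FK86,KPS,LSZ}. The closed unit ball of a normed space $X$ is denoted by $B_X$. From now on, $(\cM,\tau)$ is semi-finite and atomless, and $\alpha=\tau(\one)\in(0,\infty]$. In particular, every finite $a\in(0,\alpha]$ is the trace of a projection.

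\subsection{$\tau$-measurable operators}

Let $S(\cM,\tau)$ be the $*$-algebra of $\tau$-measurable operators, and let $e^h$ denote the spectral measure of a self-adjoint operator $h$. The singular value function of $x\in S(\cM,\tau)$ is the non-increasing function
\[
\mu(t;x)=\inf\{r\ge0:\tau(e^{|x|}(r,\infty))\le t\},\qquad t>0.
\]
For a measurable function $f$, this is the decreasing rearrangement of $|f|$. We use the following basic facts; see \cite{FK86} or \cite[Chapter 3]{DPS}. For $x\in S(\cM,\tau)$ and $b\in\cM$,
\begin{equation}\label{mu}
\mu(x^*)=\mu(x),\qquad \mu(bx)\le\norm{b}_\infty\,\mu(x),\qquad |\mu(x+b)-\mu(x)|\le\norm{b}_\infty .
\end{equation}
We have $\norm{x}_1=\int\mu(x)$ and $\norm{x}_2^2=\tau(xx^*)=\int\mu(x)^2$. If $\norm{x}_1<\infty$, then $|\tau(x)|\le\norm{x}_1$ and $\tau(bx)=\tau(xb)$. If $q$ is a projection, then $\mu(q)=\chi_{(0,\tau(q))}$ and $\mu(qx)$ vanishes on $[\tau(q),\infty)$. Hence
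\begin{equation}\label{corner}
\norm{qx}_1\le\int_0^{\tau(q)}\mu(x).
\end{equation}

We also need the usual spectral cut-off.

\begin{lemma}\label{cut}
Let $p\in\cM$ be a projection, $x\in S(\cM,\tau)$ and $s>0$. There is a projection $e\le p$ such that $\tau(p-e)\le s$ and $\norm{ex}_\infty\le\frac1s\int_0^s\mu(x)$.
\end{lemma}

\begin{proof}
Put $h=|(px)^*|$ and $r=\mu(s;h)$, so that $r\le\mu(s;x)\le\frac1s\int_0^s\mu(x)$. The projection $e^h(r,\infty)$ lies under $p$ and has trace at most $s$. For $e=p-e^h(r,\infty)$ we have $(ex)(ex)^*=eh^2e\le r^2\one$.
\end{proof}

\subsection{Symmetric function spaces and fundamental functions}

A \emph{symmetric function space} on $(0,\alpha)$ is a Banach space $E$ of measurable functions with finite-valued rearrangements, such that $f\in E$ and $\mu(g)\le\mu(f)$ imply $g\in E$ and $\norm{g}_E\le\norm{f}_E$. We always assume $E\ne\{0\}$. Then $E$ contains the characteristic function of each set of finite measure. Its \emph{fundamental function} $\phi(t)=\norm{\chi_{(0,t)}}_E$, defined for finite $t\in[0,\alpha]$, is non-decreasing, and it is positive for $t>0$.

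The norm is a \emph{Fatou norm} if $0\le f_n\uparrow f\in E$ implies $\norm{f_n}_E\to\norm{f}_E$. It is \emph{order continuous} if $f_n\downarrow0$ implies $\norm{f_n}_E\to0$. It is \emph{strictly monotone} if $0\le f\le g$ and $f\ne g$ imply $\norm{f}_E<\norm{g}_E$. The last two terms are used in the same way for spaces of operators. KB-spaces are order continuous, and uniformly monotone spaces are strictly monotone; nothing else about these two classes will be needed.

The next lemma is classical, as is its proof by cyclic shifts (compare \cite[Lemma 4.4 and Corollary 4.5]{KMMW13}). We include the proof to show that it requires no assumption on the norm.

\begin{lemma}\label{average}
Let $0\le f\in E$ be non-increasing, and let $0=t_0<\dots<t_k\le\alpha$ be finite. Let $Af$ be equal to the mean value of $f$ on each interval $(t_{j-1},t_j)$, and to zero elsewhere. Then $\norm{Af}_E\le\norm{f}_E$.
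\end{lemma}

\begin{proof}
Divide each interval into $2^n$ equal cells. Let $f_n$ be the infimum of $f$ on each cell, and zero beyond $t_k$. Shifting the cells cyclically within each interval gives $2^n$ functions equimeasurable with $f_n$, whose average is $Af_n$. Thus $\norm{Af_n}_E\le\norm{f_n}_E\le\norm{f}_E$. The functions $Af_n$ lie in a fixed finite-dimensional subspace of $E$, and they increase to $Af$ by monotone convergence. The assertion follows.
\end{proof}

Applied to $\mu(f)$ and a single interval, the lemma gives
\begin{equation}\label{fund}
\int_0^t\mu(f)\le\frac{t}{\phi(t)}\norm{f}_E\qquad\text{for } f\in E \text{ and finite } t\in(0,\alpha].
\end{equation}

\subsection{Construction of symmetric operator spaces}

Set
\[
\cE=E(\cM,\tau)=\{x\in S(\cM,\tau):\mu(x)\in E\},\qquad \norm{x}_\cE=\norm{\mu(x)}_E,
\]
and let $\cE_h=\{x\in\cE:x=x^*\}$. These are Banach spaces \cite{KS08}. Since $\cM$ is atomless, every symmetric Banach space of $\tau$-measurable operators has the form $\cE$, and every real one consisting of self-adjoint operators has the form $\cE_h$. This is the Calkin correspondence \cite{KS08,LSZ}: one recovers $E$ by restricting the norm to the positive operators affiliated with a trace-preserving copy of $L_\infty(0,\alpha)$ in $\cM$.

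For $x\in\cE$, $b\in\cM$ and a projection $q$ of finite trace, the properties of $\mu$ listed above give
\begin{equation}\label{ideal}
\norm{bx}_\cE\le\norm{b}_\infty\norm{x}_\cE,\qquad \norm{q}_\cE=\phi(\tau(q)),\qquad \norm{qb}_\cE\le\phi(\tau(q))\norm{b}_\infty .
\end{equation}

\section{Averaging projections in symmetric operator spaces}\label{s3}

In this section we show that a single instance of \eqref{DE} determines the shape of $\phi$ on an interval. We begin with the dichotomy, which concerns functions only. Write $\chi=\chi_{(0,1)}$.

\begin{lemma}\label{dichotomy}
Suppose that $\alpha\ge1$ and $\phi(1)=1$. Let $0\le f_n\in B_E$ be non-increasing functions with $m_n:=\int_0^1f_n\to1$. Then at least one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\int_0^sf_n\to s$ for every $s\in(0,1)$.
\item There is $c\in(0,1)$ such that $\norm{g}_E\le\norm{g}_1$ for every non-increasing function $g$ with $(1-c)\chi\le g\le(1+c)\chi$.
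\end{enumerate}
\end{lemma}

\begin{proof}
For $0<t<1$ put $u_t=\chi_{(0,t)}-t\chi$, so that $|u_t|\le\chi$ and $\int u_t=0$. As $f_n$ is non-increasing, $\int f_nu_s=\int_0^sf_n-sm_n\ge0$. Suppose that (a) fails. After passing to a subsequence, there are $s,\beta\in(0,1)$ with $\int f_nu_s\ge\beta$ for all $n$.

Fix $t\in(0,1)$. Averaging $f_n$ over $(0,t)$ and $(t,1)$ produces the function $m_n\chi+d_nu_t$, where $d_n$ is the difference of the two mean values. We have
\begin{align*}
d_n&=\frac1t\int_0^t\bigl(f_n-f_n(t)\bigr)+\frac1{1-t}\int_t^1\bigl(f_n(t)-f_n\bigr)\\
&\ge\int_0^1|f_n-f_n(t)|\ge\int_0^1\bigl(f_n-f_n(t)\bigr)u_s\ge\beta .
\end{align*}
By Lemma \ref{average}, $B_E$ contains both $m_n\chi$ and $m_n\chi+d_nu_t$. By convexity it contains $m_n\chi+\beta u_t$. Letting $n\to\infty$, we obtain
\begin{equation}\label{flat}
\norm{\chi+\beta u_t}_E\le1,\qquad 0<t<1.
\end{equation}

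We claim that (b) holds with $c=\beta/3$. By uniform approximation, it is enough to consider a step function $g$. Let $\gamma_j\ge0$ be the sizes of its jumps at the points $t_j\in(0,1)$, and let $m=\norm{g}_1\ge2/3$. Then $\sum_j\gamma_j\le2c\le\beta m$, and
\[
g=m\chi+\sum_j\gamma_ju_{t_j}=\Bigl(m-\sum_j\frac{\gamma_j}{\beta}\Bigr)\chi+\sum_j\frac{\gamma_j}{\beta}\,(\chi+\beta u_{t_j}).
\]
The coefficients on the right are non-negative and add up to $m$. Hence $\norm{g}_E\le m$ by \eqref{flat}.
\end{proof}

For a projection $p\in\cM$ with $0<\tau(p)<\infty$, define
\[
P_px=\frac{\tau(px)}{\tau(p)}\,p,\qquad x\in\cE.
\]
By \eqref{corner} and \eqref{fund}, this is a rank-one projection of norm one on $\cE$. Since $\tau(px)=\tau(pxp)$ is real for self-adjoint $x$, the same is true on $\cE_h$.

\begin{theorem}\label{local}
Let $X$ be $\cE$ or $\cE_h$, and let $p\in\cM$ be a projection with $0<a=\tau(p)<\infty$. If $\norm{I-P_p}_{X\to X}=2$, then either $\phi(t)$ or $\phi(t)/t$ is constant on $(0,a]$.
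\end{theorem}

\begin{proof}
Replace $\tau$ by $\tau/a$, dilate $E$ accordingly, and divide its norm by $\phi(a)$. This changes neither $P_p$ nor the operator norms on $X$, and it replaces $\phi(t)$ by $\phi(at)/\phi(a)$. We may therefore assume that $\tau(p)=1$ and $\phi(1)=1$.

Choose $y_n\in B_X$ with $\norm{y_n-\tau(py_n)p}_\cE\to2$. Multiplying $y_n$ by a scalar of modulus one (a sign if $X=\cE_h$), we arrange that $0\le\tau(py_n)\le1$. By the triangle inequality,
\[
\tau(py_n)\to1\qquad\text{and}\qquad\norm{p-y_n}_\cE\to2.
\]
The rest of the proof takes place in $\cE$. If $0\le b\le\one$, then $p-y_n=(p-by_n)-(\one-b)y_n$, and the last term has norm at most one. Consequently,
\begin{equation}\label{far}
\liminf_{n\to\infty}\norm{p-b_ny_n}_\cE\ge1\qquad\text{whenever } b_n\in\cM,\ 0\le b_n\le\one .
\end{equation}

Put $f_n=\mu(y_n)$. By \eqref{corner} and \eqref{fund}, $\tau(py_n)\le\int_0^1f_n\le1$, so Lemma \ref{dichotomy} applies to this sequence. The following estimate serves for both of its alternatives.

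Fix $s\in(0,1)$ and put $k_n=\frac1s\int_0^sf_n$. Then $k_n\le1/\phi(s)$ by \eqref{fund}. Lemma \ref{cut} and \eqref{corner} provide projections $e_n\le p$ such that
\begin{equation}\label{en}
\norm{e_ny_n}_\infty\le k_n,\qquad\norm{(p-e_n)y_n}_1\le sk_n .
\end{equation}
Let $0<\theta\le1$. The operators $e_ny_n$ and $p-\theta e_ny_n$ are unchanged by left multiplication by $p$, so their singular value functions vanish on $[1,\infty)$. Therefore
\begin{equation}\label{square}
\begin{aligned}
\norm{p-\theta e_ny_n}_1^2\le\norm{p-\theta e_ny_n}_2^2
&=1-2\theta\operatorname{Re}\tau(e_ny_n)+\theta^2\norm{e_ny_n}_2^2\\
&\le1-2\theta\bigl(\tau(py_n)-sk_n\bigr)+\theta^2k_n^2 .
\end{aligned}
\end{equation}

\textbf{Case 1: alternative (a) holds.}
Now $k_n\to1$. Taking $\theta=1$ in \eqref{square} and using \eqref{en}, we get
\[
\limsup_{n\to\infty}\norm{p-py_n}_1\le\sqrt{2s}+s.
\]
As $s$ is arbitrary, $\norm{p-py_n}_1\to0$. Fix $t\in(0,1)$ and apply Lemma \ref{cut} to $p-py_n$. This gives projections $q_n\le p$ with $\tau(p-q_n)\le t$ and $\norm{q_n-q_ny_n}_\infty\le t^{-1}\norm{p-py_n}_1$. By \eqref{ideal},
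\[
\norm{p-q_ny_n}_\cE\le\norm{p-q_n}_\cE+\norm{q_n-q_ny_n}_\cE\le\phi(t)+t^{-1}\norm{p-py_n}_1 .
\]
Hence \eqref{far} with $b_n=q_n$ yields $\phi(t)\ge1$. Thus $\phi=1$ on $(0,1]$.

\textbf{Case 2: alternative (b) holds.}
Let $0<\theta\le c\,\phi(s)$, so that $\theta<1$ and $\norm{\theta e_ny_n}_\infty\le c$. The function $\mu(p-\theta e_ny_n)$ vanishes on $[1,\infty)$, and by \eqref{mu} it differs from $\mu(p)=\chi$ by at most $c$. Hence (b) gives
\[
\norm{p-\theta e_ny_n}_\cE\le\norm{p-\theta e_ny_n}_1 .
\]
Combining this with \eqref{far} for $b_n=\theta e_n$, with \eqref{square}, and with $k_n\le1/\phi(s)$, we find that
\[
1\le1-2\theta\Bigl(1-\frac{s}{\phi(s)}\Bigr)+\frac{\theta^2}{\phi(s)^2}.
\]
Subtract $1$, divide by $\theta$ and let $\theta\to0$. This gives $\phi(s)\le s$. The reverse inequality is \eqref{fund} for $f=\chi_{(0,s)}$ and $t=1$. Thus $\phi(s)=s$ for all $s\in(0,1]$.
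\end{proof}

\section{The Daugavet property on complex and real symmetric operator spaces}\label{s4}

What remains is the familiar passage from the fundamental function to the space; compare \cite[Lemma 4.3]{KMMW13}.

\begin{proof}[Proof of Theorems \ref{complex} and \ref{real}]
By \eqref{DE} with $T=-P_p$, Theorem \ref{local} applies to every non-zero projection $p$ of finite trace. If $\alpha<\infty$, take $p=\one$. If $\alpha=\infty$, take projections of every finite trace $a\ge1$; the two conclusions of Theorem \ref{local} exclude each other on $(0,1]$, so the same one holds for all such $a$. In either situation there is $\lambda>0$ such that $\phi(t)=\lambda t$ for all $t>0$ in its domain, or $\phi(t)=\lambda$ for all such $t$.

Let $L=L_1$ in the first case and $L=L_\infty$ in the second. Letting $t\to\alpha$, respectively $t\to0$, in \eqref{fund}, we see that $E\subseteq L$ and
\begin{equation}\label{lower}
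\lambda\norm{f}_L\le\norm{f}_E,\qquad f\in E.
\end{equation}
Equality holds when $f$ is a simple function whose support $A$ has finite measure. In the first case this follows from the triangle inequality, and in the second from $|f|\le\norm{f}_\infty\chi_A$. If a sequence of such functions converges in $L$, then it is Cauchy in $E$, and its limits in $E$ and in $L$ agree by \eqref{lower}. So $E$ contains the closure of these functions in $L$, and equality holds in \eqref{lower} on this closure.

In the first case the closure is $L_1$, which proves (i). In the second it is $L_\infty^0$, which proves (ii) unless $\alpha=\infty$ and $E\ne L_\infty^0$. In that event $E$ contains a function whose rearrangement is bounded away from zero, so $E=L_\infty$. If moreover the norm is a Fatou norm, then $|f|\chi_{(0,n)}\uparrow|f|$ gives $\norm{f}_E=\lambda\norm{f}_\infty$ for every $f\in E$.
\end{proof}

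\begin{corollary}\label{cor}
Let $X$ be $E(\cM,\tau)$ or $E(\cM,\tau)_h$, and suppose that $X$ has the Daugavet property.
\begin{enumerate}[\rm(a)]
\item If $E$ or $X$ is order continuous or strictly monotone, then $E=L_1$ with a proportional norm. This applies in particular to KB-spaces and to uniformly monotone spaces.
\item If $\tau(\one)<\infty$, then $E$ is $L_1$ or $L_\infty$ with a proportional norm.
\item If $\tau(\one)<\infty$ and $E^\times$ is order continuous or strictly monotone, then $E=L_\infty$ with a proportional norm.
\end{enumerate}
\end{corollary}

\begin{proof}
Under alternative (ii) of Theorem \ref{complex}, all non-zero projections of finite trace have the same norm, in $E$ as well as in $X$. By atomlessness, there are such projections which decrease strictly to zero. This rules out both order continuity and strict monotonicity, and (a) follows. Part (b) restates the theorems for a finite trace. Part (c) follows from (b), since $L_1^\times=L_\infty$ is neither order continuous nor strictly monotone.
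\end{proof}

Part (a) contains \cite[Theorem 1.2(i)--(iv) and Theorem 6.2]{HNSX}. Part (b) contains \cite[Theorem 1.3]{HNSX}, and part (c) contains \cite[Theorem 1.2(v)]{HNSX}.

\begin{remark}
We have used only that $\norm{I-P}=2$ for rank-one projections $P$ of norm one. The results therefore hold for the spaces with bad projections of Ivakhno and Kadets \cite{IK04}, that is, under the diametral local diameter two property. For Orlicz--Lorentz spaces, results of this kind were obtained by Kami\'nska, Lee and Tag \cite{KLT}.
\end{remark}

\begin{remark}
For an infinite trace, the last sentence of Theorem \ref{complex}(ii) needs an assumption on the norm. Let $E$ be $L_\infty(0,\infty)$ with the symmetric norm
\[
\norm{f}_E=\max\Bigl\{\norm{f}_\infty,\ 2\lim_{t\to\infty}\mu(t;f)\Bigr\},
\]
which is not a multiple of $\norm{\cdot}_\infty$. The usual argument for $L_\infty$ shows that $E$ has the Daugavet property. Indeed, let $Tf=F(f)x$ with $F\in E^*$ and $\norm{x}_E=1$, and let $y\in B_E$ and $0<\varepsilon<1$. There are disjoint sets $A_1,A_2,\dots$ with $\norm{x\chi_{A_n}}_E\ge1-\varepsilon$: split $\{|x|>1-\varepsilon\}$ into sets of positive measure if $\norm{x}_\infty=1$, and otherwise split $\{2|x|>1-\varepsilon\}$ into sets of infinite measure. The norm of a sum of two disjoint functions is the larger of their norms, so $y_n=y+(x-y)\chi_{A_n}\in B_E$. Bounded disjoint sequences in $L_\infty$ are weakly null, and hence
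\[
\norm{I+T}\ge\norm{(y_n+Ty_n)\chi_{A_n}}_E\ge(1-\varepsilon)|1+F(y_n)|\longrightarrow(1-\varepsilon)|1+F(y)|.
\]
Taking the supremum over $y$ and $\varepsilon$ gives \eqref{DE}.
\end{remark}

\end{document}
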